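\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\1}{\mathbf 1}
\def\eps{\varepsilon}
\newtheorem{Theo}{Theorem}
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem{Prop}[Theo]{Proposition}

\begin{document}
\title{The last merger in exchangeable coalescents:\\ a sharp threshold between rigidity and universality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the last merger of a general exchangeable coalescent started with $n$ blocks, and the block-counting process reversed from that merger. Their behaviour as $n\to\infty$ is governed by an explicit sequence $\kappa_m$ built from the merger rates. If $\kappa_m$ does not tend to infinity, both converge in distribution, apart from a lattice case in which the limit laws form either a point or a circle. This threshold is sharp: for every metrizable Choquet simplex there is a coalescent, with $\kappa_m$ growing as slowly as we please, whose limit laws form an affine copy of that simplex. We also show that the last merger of a Poisson--Dirichlet coalescent never converges.
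\end{abstract}

\section{Introduction and main results}

Exchangeable coalescents, or $\Xi$-coalescents, go back to M\"ohle and Sagitov \cite{ms} and Schweinsberg \cite{sch}. They extend the $\Lambda$-coalescents of Pitman \cite{pit99} and Sagitov \cite{sag99} by allowing several mergers at the same instant. Let $\Delta$ be the set of sequences $x_1\ge x_2\ge\dots\ge0$ with sum at most one, and put
\[ x_0:=1-\sum_{r\ge1}x_r,\qquad \ell(x):=-\log x_0 .\]
In an {\em $x$-merger} each block is independently thrown into box $r\ge1$ with probability $x_r$, or left alone with probability $x_0$. Blocks in the same box are then united. We write $Y_j(x)$ for the number of blocks which remain out of $j$. Given a finite measure $\Xi$ on $\Delta$, let
\[ a:=\Xi(\{0\}),\qquad \nu(dx):=\1_{\{x\ne0\}}\,\Xi(dx)\Big/\sum_{r\ge1}x_r^2 .\]
In the $\Xi$-coalescent each pair of blocks merges at rate $a$, and $x$-mergers occur at rate $\nu(dx)$. The $\Lambda$-coalescents are those which use only sequences $x=(p,0,0,\dots)$. We assume $\nu\ne0$, which excludes Kingman's coalescent.

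Let $N_n(t)$ count the blocks at time $t$ when we start from $n$ singletons, and let $T_n$ be the time at which $N_n$ reaches $1$. Our subject is the size of the last merger and the process reversed from it,
\[ L_n:=N_n(T_n-),\qquad \hat N_n(t):=N_n((T_n-t)-),\quad 0\le t<T_n .\]
The question is whether the neighbourhood of the root of the genealogical tree forgets the sample size $n$, and if not, how much it can remember. For coalescents which come down from infinity it clearly forgets, so the interest lies in those which stay infinite.

For the Bolthausen--Sznitman coalescent the limit law of $L_n$ was found by Goldschmidt and Martin \cite{gm}. Beta coalescents were treated by Abraham and Delmas \cite{ad}, H\'enard \cite{hen} and M\"ohle \cite{moh14}. Our starting point is the work of Kersting, Schweinsberg and Wakolbinger \cite{ksw} on general $\Lambda$-coalescents. They proved that $(L_n)$ is tight if $\int|\log(1-p)|\,\Lambda(dp)<\infty$, and convergent under an additional nonlattice condition. They also gave a lattice example without convergence, and related the problem to invariant measures. With simultaneous mergers, Gaiser and M\"ohle \cite{gam} studied the block-counting process, and Alsmeyer, Kabluchko and Marynych \cite{akm} obtained limit laws along subsequences for the number of collisions in the one-parameter Poisson--Dirichlet coalescent. We know of no earlier general result on the last merger of $\Xi$-coalescents which stay infinite.

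The process $N_n$ jumps from $j$ to $i<j$ at rate
\[ \rho_{ji}:=a\binom j2\1_{\{i=j-1\}}+\int P(Y_j(x)=i)\,\nu(dx), \]
and we put $\rho_j:=\sum_{i<j}\rho_{ji}$. For $i\ge2$ let $\mu^{(n)}_i\in[0,1/\rho_i]$ be the expected time which $N_n$ spends in $i$. Then $P(L_n=i)=\mu_i^{(n)}\rho_{i1}$. Since $\rho_{i1}>0$, the law of $L_n$ and the measure $\mu^{(n)}$ determine each other. Let $\cC$ be the set of limit points of $(\mu^{(n)})$ under pointwise convergence. Following \cite{ksw}, we also consider the set $\cS$ of normalized {\em invariant measures}, that is, of nonnegative solutions $\mu=(\mu_i)_{i\ge2}$ of
\begin{equation}\label{inv}
\sum_{j>i}\mu_j\rho_{ji}=\mu_i\rho_i\quad(i\ge2),\qquad \sum_{j\ge2}\mu_j\rho_{j1}=1 .
\end{equation}

Our results are expressed through the quantities
\[ \gamma_j:=\sum_{i<j}(j-i)\rho_{ji},\qquad R_{jm}:=\sum_{i\le m}\rho_{ji},\qquad \kappa_m:=\sum_{j>m}\frac{R_{jm}}{\gamma_j}. \]
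If the process spent time $1/\gamma_j$ in each state $j$, as its mean speed suggests, then $\kappa_m$ would be the expected number of jumps across level $m$. The true number is one. Thus $\kappa_m$ measures how far long jumps outrun the mean speed.

The first theorem provides the framework. Recall that a metrizable Choquet simplex is a nonempty metrizable compact convex set which is the base of a lattice cone. Equivalently, each of its points is the barycentre of exactly one probability measure on the extreme points. Convergence of $\hat N_n$ will mean that for every $r$ its first $r$ states and holding times converge jointly in distribution.

\begin{Theo}\label{Ttight}
Suppose that $\kappa_m<\infty$ for all $m$. Then $(L_n)$ is tight, and $\cS$ is a metrizable Choquet simplex, equal to the closed convex hull of $\cC$. Along any sequence on which $\mu^{(n)}\to\mu$, the processes $\hat N_n$ converge to the Markov jump process with initial law $(\mu_i\rho_{i1})_{i\ge2}$ and rates $\mu_j\rho_{ji}/\mu_i$ from $i$ to $j>i$.
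\end{Theo}

The decisive condition is
\begin{equation}\label{main}
\liminf_{m\to\infty}\kappa_m<\infty .
\end{equation}
It implies that all $\kappa_m$ are finite, since $R_{jm}$ increases with $m$. We call $\Xi$ {\em log-lattice} if $a=0$, $\nu$ is finite, and there is $d>0$ such that $\ell(x)\in\{d,2d,\dots\}$ for $\nu$-almost all $x$.

\begin{Theo}\label{Tconv}
If \eqref{main} holds and $\Xi$ is not log-lattice, then $L_n$ and $\hat N_n$ converge in distribution, and \eqref{inv} has exactly one solution.
\end{Theo}

Let $\T$ be the unit circle and $\chi(u):=\exp(2\pi\sqrt{-1}\,u)$. We call the coalescent {\em periodic} if there are a sequence $\varphi(n)\in\T$, accumulating at every point of $\T$, and a continuous map $z\mapsto\mu^z$ from $\T$ to $\cS$, such that
\begin{itemize}
\item $\mu^{(n)}-\mu^{\varphi(n)}\to0$ pointwise, and
\item every $\mu\in\cS$ equals $\int\mu^z\,\sigma(dz)$ for exactly one probability measure $\sigma$ on $\T$.
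\end{itemize}
In this case $L_n$ does not converge, and its limit laws form a simple closed curve.

\begin{Theo}\label{Tlat}
If \eqref{main} holds and $\Xi$ is log-lattice, then either the conclusion of Theorem \ref{Tconv} holds or the coalescent is periodic. It is periodic if $\int\log b(x)\,\nu(dx)<\infty$, where $b(x)$ is the number of $r\ge1$ with $x_r>0$.
\end{Theo}

Thus, under \eqref{main}, a coalescent with boundedly many simultaneous mergers has a convergent last merger exactly when it is not log-lattice. This agrees with the conjecture made in \cite{ksw} for $\Lambda$-coalescents. For general $\Xi$ the analogous statement is false, as an example in Section \ref{Sex} shows. Condition \eqref{main} can be checked by an integral test.

\begin{Prop}\label{Pint}
The sequence $(\kappa_m)$ is bounded if $\sum_{j\ge j_0}\nu(x_0\le1/j)/\gamma_j<\infty$ for some $j_0\ge2$. In particular, it is bounded if
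\begin{equation}\label{logmom}
\int_{\{x_0\le1/2\}}\ell(x)\,\nu(dx)<\infty .
\end{equation}
\end{Prop}

For $\Lambda$-coalescents \eqref{logmom} is the moment condition of \cite{ksw}. When \eqref{main} fails, periodicity no longer requires a lattice. It occurs for the Poisson--Dirichlet coalescents of Sagitov \cite{sag03} and M\"ohle \cite{moh10}, although there $\nu$ has no atoms.

\begin{Theo}\label{TPD}
In each of the following cases all $\kappa_m$ are finite and the coalescent is periodic.
\begin{enumerate}
\item[\em (i)] $\Xi$ is a point mass at some $x\ne0$ with $x_1+\dots+x_m<1$ for all $m$.
\item[\em (ii)] $a=0$ and $\nu$ is the Poisson--Dirichlet distribution with parameters $0\le\alpha<1$ and $\theta>-\alpha$. For $\alpha>0$ one may take $\varphi(n)=\chi(\log\log n/\log(1/\alpha))$.
\end{enumerate}
\end{Theo}

One might now guess that a point and a circle are the only possibilities. Our last theorem shows that as soon as \eqref{main} is relaxed, every simplex permitted by Theorem \ref{Ttight} occurs.

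\begin{Theo}\label{Tuniv}
Let $S$ be any metrizable Choquet simplex. Let $b_m\to\infty$, and let $g\ge0$ be a function on $(0,\infty)$ with $g(u)/u\to0$ as $u\to\infty$. Then there is a $\Xi$-coalescent, with $a=0$ and $\nu$ finite and discrete, such that
\[ \kappa_m<\infty\ \text{ for all }m,\qquad \kappa_m=o(b_m),\qquad \int g(\ell(x))\,\nu(dx)<\infty, \]
and such that $\cC=\cS$ is affinely homeomorphic to $S$. In particular $(L_n)$ is tight, and the set of its subsequential limit laws is affinely homeomorphic to $S$.
\end{Theo}

For example, the number of extreme invariant measures can be any positive integer, and the extreme ones can be dense in an infinite-dimensional set of invariant measures. The theorem shows that \eqref{main} cannot be replaced by any unbounded growth rate, nor \eqref{logmom} by any weaker moment of $\ell$. It is in this sense that the threshold is sharp. We do not claim that \eqref{main} is necessary for convergence of an individual coalescent.

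Section 2 contains estimates on $\mu^{(n)}$ and the proof of Theorem \ref{Ttight}. Theorem \ref{Tconv} and Proposition \ref{Pint} are proved in Section 3, and the lattice case occupies Sections 4 and 5. Theorems \ref{TPD} and \ref{Tuniv} are proved in Sections 6 and 7. The letters $c$ and $C$ denote positive constants which may change from line to line.

\section{Proof of Theorem \ref{Ttight}}

We obtain all $N_n$ by restriction from one coalescent on $\N$, given by the Poisson construction of \cite{sch}. Then $N_n(t)$ is nondecreasing in $n$. Likewise we obtain all $Y_j(x)$ from one sequence of throws. A {\em class} is either an occupied box or a throw left alone, so $Y_j(x)$ counts the classes after $j$ throws. We see that $R_{jm}$ is nonincreasing in $j>m$. Moreover
\begin{equation}\label{gamma}
\gamma_j=a\binom j2+\int E[j-Y_j(x)]\,\nu(dx),\qquad E[j-Y_j(x)]=\sum_{r\ge1}\big(jx_r-1+(1-x_r)^j\big).
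\end{equation}
Hence $\gamma_j/j$ is nondecreasing, and $\gamma_j\ge\gamma_2j/2$. The ratio $\gamma_j/j$ is bounded if and only if $a=0$ and $\int(1-x_0)\,\nu(dx)<\infty$. In that case the coalescent is said to have {\em dust}. We write
\[ \tau_{n,m}:=\inf\{t\ge0:N_n(t)\le m\},\qquad X_{n,m}:=N_n(\tau_{n,m}). \]

The first lemma is a variant of the estimate behind Schweinsberg's condition \cite{sch} for coming down from infinity.

\begin{Lemma}\label{Locc}
If $K\ge1$ and $(w_j)_{j>K}$ is nonnegative and nonincreasing, then
\[ \sum_{j>K}\mu_j^{(n)}\gamma_jw_j\le Kw_{K+1}+\sum_{j>K}w_j . \]
The same holds for any decreasing Markov chain on $\N$, with its own occupation times and mean speeds.
\end{Lemma}

\begin{proof}
The sum $\sum_{j\le M}\mu_j^{(n)}\gamma_j$ is the expected total length of the jumps starting in $\{2,\dots,M\}$, so it is at most $M$. This is the claim for $w_j=\1_{\{j\le M\}}$, $M>K$. A summable nonincreasing sequence is a nonnegative combination of these.
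\end{proof}

From now on $h(n):=\mu_i^{(n)}$ for an arbitrary fixed $i\ge2$. We extend $h$ to $[0,\infty)$ by linear interpolation, with $h(0)=0$.

\begin{Lemma}\label{Lreg}
The function $y\mapsto h(e^y)$ is bounded and Lipschitz, and
\begin{equation}\label{slow}
|h(n')-h(n)|\le n'/\gamma_n,\qquad i\le n\le n'.
\end{equation}
For every finite stopping time $\tau$ of the Poisson construction,
\begin{equation}\label{stop}
|h(n)-E[h(N_n(\tau))]|\le C\,P(N_n(\tau)\le i)^{1/2}.
\end{equation}
\end{Lemma}

\begin{proof}
Put $t_m(n):=E[\tau_{n,m}]$. This is nondecreasing in $n$, and $h(n)=t_{i-1}(n)-t_i(n)$. If $N_n(t)\le m<N_{n+1}(t)$, then $N_{n+1}(t)=m+1$ and $\{n+1\}$ is one of these $m+1$ blocks. By exchangeability,
\[ t_m(n+1)-t_m(n)\le\frac{m+1}{n+1}\int_0^\infty P(N_{n+1}(t)=m+1)\,dt\le\frac{m+1}{(n+1)\rho_{m+1}} . \]
This gives the Lipschitz property. For $m\le n\le n'$ the strong Markov property and the proof of Lemma \ref{Locc} give
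\[ 0\le t_m(n')-t_m(n)\le t_n(n')=\sum_{n<j\le n'}\mu_j^{(n')}\le n'/\gamma_n, \]
which implies \eqref{slow}. Finally, the difference in \eqref{stop} is the expected time spent in $i$ before $\tau$. That time vanishes unless $N_n(\tau)\le i$, and it is dominated by an exponential variable. So \eqref{stop} follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Ttight}]
The sequence $w_j=R_{jm}/\gamma_j$ is nonincreasing and summable. Lemma \ref{Locc} therefore gives, for every $m$,
\begin{equation}\label{tail}
\sup_{n>M}P(X_{n,M}\le m)=\sup_{n>M}\sum_{j>M}\mu_j^{(n)}R_{jm}\to0\quad\text{as }M\to\infty .
\end{equation}
For $m=1$ this is the tightness of $(L_n)$. The measure $\mu^{(n)}$ satisfies the equations \eqref{inv} for $i<n$, and by \eqref{tail} we may pass to the limit. By Fatou's Lemma the uniform bound on the tails in \eqref{tail} extends to the closed convex hull of $\cC$. Hence this compact set is contained in $\cS$.

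For the converse we use entrance laws, as in \cite[Section 7]{ksw}. For $\mu\in\cS$ put
\[ \omega_M^\mu(n):=\sum_{j>M}\mu_j\rho_{jn},\qquad 1\le n\le M. \]
By \eqref{inv} the total mass of $\omega_M^\mu$ does not depend on $M$ and equals one, and $\omega_M^\mu(n)\to0$ as $M\to\infty$. Also
\begin{equation}\label{rep}
\mu_i=\sum_{n\le M}\omega_M^\mu(n)\,\mu_i^{(n)},\qquad 2\le i\le M,
\end{equation}
because both sides solve the triangular system $u_i\rho_i=\omega_M^\mu(i)+\sum_{i<j\le M}u_j\rho_{ji}$. Any weak limit point of $\sum_n\omega_M^\mu(n)\delta_{\mu^{(n)}}$, as $M\to\infty$, is thus a probability measure on $\cC$ with barycentre $\mu$.

To see that the cone generated by $\cS$ is a lattice, put $(Uu)_i:=\rho_i^{-1}\sum_{j>i}u_j\rho_{ji}$. For $\mu,\mu'$ in the cone, $U^k(\mu\wedge\mu')$ decreases as $k\to\infty$ to an element of the cone. This element dominates every other one lying below both $\mu$ and $\mu'$.

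Finally let $i_{-1}=1<i_0<\dots<i_r<n$. The probability that $i_0,\dots,i_r$ are the first states of $\hat N_n$ is
\[ \mu_{i_r}^{(n)}\rho_{i_r}\prod_{s=0}^r\frac{\rho_{i_si_{s-1}}}{\rho_{i_s}} . \]
Given the states, the holding times are independent and exponential with parameters $\rho_{i_s}$. Replacing $\mu^{(n)}$ by $\mu$ gives the corresponding law for the process in the theorem, whose total rate in $i$ is $\rho_i$ by \eqref{inv}.
\end{proof}

We record two further consequences of \eqref{tail}. The affine map $\mu\mapsto\omega_M^\mu$ is continuous on $\cS$, and
\begin{equation}\label{entr}
\mu^{(n)}\to\mu\ \text{ along a sequence}\quad\Longrightarrow\quad P(X_{n,M}\in\cdot\,)\to\omega_M^\mu\ \text{ along this sequence}.
\end{equation}

\section{Proof of Theorem \ref{Tconv} and Proposition \ref{Pint}}

A bound on a single $\kappa_m$ forces the process to visit a window above $m$ with a probability which is bounded below, wherever it starts.

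\begin{Lemma}\label{Lwin}
Suppose $\kappa_m\le B$, and let $K:=\lceil2e^{2B}\rceil$. Then $P(X_{n,Km}>m)\ge e^{-1-2B}$ for all $n>Km$.
\end{Lemma}

\begin{proof}
Put $w_j:=R_{jm}/\gamma_j$. The sequence $jw_j$ is nonincreasing, so for $j>Km$
\[ B\ge jw_j\sum_{m<k\le j}\frac1k\ge jw_j\log\frac K2\ge2B\,jw_j . \]
Thus $jw_j\le1/2$. Let $N'$ be the chain started in $n$ for which all transitions into $\{1,\dots,m\}$ are suppressed, stopped at the time $\tau'$ when it enters $(m,Km]$. Its mean speed in $j>Km$ is at least $\gamma_j-jR_{jm}\ge\gamma_j/2$. Lemma \ref{Locc}, applied to $N'$, shows that $I:=\int_0^{\tau'}R_{N'(t),m}\,dt$ satisfies
\[ E[I]\le2(Km\,w_{Km+1}+B)\le1+2B . \]
The probability in question equals $E[e^{-I}]$, and Jensen's inequality completes the proof.
\end{proof}

We call a bounded function $u:\N\to\mathbb C$ {\em slowly oscillating} if $u(n')-u(n)\to0$ whenever $n\to\infty$ and $\log(n'/n)$ stays bounded. We call it {\em almost harmonic} if
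\[ \lim_{M\to\infty}\sup_{n>M}\big|u(n)-E[u(X_{n,M})]\big|=0 . \]
A real $u$ is {\em almost subharmonic} if this holds with the positive part in place of the modulus. Note that $h(n)=E[h(X_{n,M})]$ for $M\ge i$.

\begin{Lemma}\label{Lliou}
Let $m_k\to\infty$ with $\kappa_{m_k}$ bounded. If $u$ is slowly oscillating and almost subharmonic, then $u(m_k)\to\limsup_nu(n)$.
\end{Lemma}

\begin{proof}
Let $\beta:=\limsup_n u(n)$ and take $K$ from Lemma \ref{Lwin}. Choose $n_k>Km_k$ with $u(n_k)\to\beta$, and put $X:=X_{n_k,Km_k}$. By \eqref{tail}, $X\to\infty$ in probability, so $E[(u(X)-\beta)^+]\to0$. With probability at least $c>0$ we have $m_k<X\le Km_k$, and then $u(X)=u(m_k)+o(1)$. Therefore
\[ \beta-o(1)\le E[u(X)]\le\beta+o(1)-c\,(\beta-u(m_k))^+ . \qedhere\]
\end{proof}

In the presence of dust we follow the classical route to the renewal theorem through the theorem of Choquet and Deny \cite{cd}. It states that if $H$ is bounded and continuous on $\R$ and $H(y)=E[H(y-\xi)]$ for all $y$, then every point in the support of $\xi$ is a period of $H$.

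\begin{Lemma}\label{Ldust}
Suppose there is dust and \eqref{main} holds. Then $\int\ell\,d\nu<\infty$. Every sequence $n\to\infty$ has a subsequence along which $y\mapsto h(ne^y)$ converges locally uniformly. For any such limit $H$, the number $\ell(x)$ is a period of $H$ for $\nu$-almost all $x$.
\end{Lemma}

\begin{proof}
Since $\gamma_j\le Cj$, we have
\[ C\kappa_m\ge\int\sum_{j>m}\frac{P(Y_j(x)\le m)}j\,\nu(dx). \]
Now $Y_j(x)/j\to x_0$ in probability. So for $1<s<1/x_0$ we have $P(Y_{\lfloor sm\rfloor}(x)\le m)\to1$, and the lower limit of the inner sum is at least $\log s$. Fatou's Lemma gives the first claim.

The limits $H$ exist by Lemma \ref{Lreg}, and they are bounded and Lipschitz. For $n>i$ we have $\int E[h(Y_n(x))-h(n)]\,\nu(dx)=0$. Lemma \ref{Lreg} gives $|h(k)-h(n)|\le C(1-k/n)$ for $k\le n$, so the integrand is bounded by $C(1-x_0)$. By dominated convergence,
\[ \int\big(H(y-\ell(x))-H(y)\big)\,\nu(dx)=0,\qquad y\in\R . \]
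Let $(\xi_t)$ be the driftless subordinator with L\'evy measure $\nu\circ\ell^{-1}$. Then $H(y-\xi_t)$ is a martingale. The support of $\xi_1$ contains that of the L\'evy measure, so the Choquet--Deny theorem gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tconv}]
Without dust $\gamma_n/n\to\infty$, and $h$ is slowly oscillating by \eqref{slow}. With dust, a nonconstant limit $H$ in Lemma \ref{Ldust} would have a discrete group of periods. Together with $\int\ell\,d\nu<\infty$ this would make $\Xi$ log-lattice. So all limits $H$ are constant, and again $h$ is slowly oscillating. Lemma \ref{Lliou}, applied to $h$ and $-h$, shows that $\limsup h=\liminf h$. As $i$ was arbitrary, $\cC$ is a single point, and Theorem \ref{Ttight} gives the result.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pint}]
With $Z:=\sup\{j:Y_j(x)\le m\}$ we have
\begin{equation}\label{kap}
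\kappa_m=\frac{a}{\gamma_{m+1}}\binom{m+1}2+\int\kappa_m(x)\,\nu(dx),\qquad \kappa_m(x):=E\bigg[\sum_{m<j\le Z}\frac1{\gamma_j}\bigg].
\end{equation}
Let $q_k$ be the total size of the occupied boxes when there are $k$ classes. The waiting time for the next class is geometric, so
\begin{equation}\label{small}
\gamma_{m+1}\kappa_m(x)\le E[Z-m]=\sum_{k=1}^mE\Big[\frac{q_k}{1-q_k}\Big].
\end{equation}

First let $x_0>\delta:=1/j_0$. Then $1-q_k\ge\delta$, and each new class is box $r$ with conditional probability at most $x_r/\delta$. Hence
\[ E[q_k]\le\sum_{r\ge1}x_r\Big(1\wedge\frac{kx_r}\delta\Big)\le\frac2\delta\sum_{r\ge1}x_r\big(1-(1-x_r)^k\big)=\frac2\delta\,P(Y_{k+1}(x)=Y_k(x)). \]
So $E[Z-m]\le2\delta^{-2}E[m+1-Y_{m+1}(x)]$. By \eqref{gamma}, these $x$ and the first term in \eqref{kap} together contribute at most $2\delta^{-2}$.

Now let $x_0\le1/2$. Counting the throws left alone gives $E[Z]\le2m/x_0$. The monotonicity of $\gamma_j/j$ gives $\gamma_{km+1}\ge m\gamma_{k+1}/2$ for $k\ge1$. Therefore
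\begin{equation}\label{big}
\kappa_m(x)\le\sum_{k\ge1}\frac{2P(Z>km)}{\gamma_{k+1}}\le\sum_{2\le j\le1/x_0}\frac2{\gamma_j}+\frac{16}{\gamma_2}\le\frac{4\ell(x)+16}{\gamma_2},
\end{equation}
where we used Markov's inequality for $k+1>1/x_0$. Under the first hypothesis, the third expression in \eqref{big} is $\nu$-integrable over $\{x_0\le\delta\}$. Under \eqref{logmom}, the last one is integrable over $\{x_0\le1/2\}$.
\end{proof}

\section{Proof of Theorem \ref{Tlat}}

A {\em phase} is an almost harmonic function $\varphi:\N\to\T$. For any $\varphi:\N\to\T$ we have $E|\varphi(X_{n,M})-\varphi(n)|^2\le2|\varphi(n)-E[\varphi(X_{n,M})]|$. So $\varphi$ is a phase if and only if
\begin{equation}\label{phase}
\lim_{M\to\infty}\sup_{n>M}E|\varphi(X_{n,M})-\varphi(n)|=0 .
\end{equation}
In particular the phases form a group under multiplication.

\begin{Lemma}\label{Lper}
Suppose all $\kappa_m$ are finite, and let $\varphi$ be a phase which accumulates at every point of $\T$. If for every $i$ there is a continuous function $H_i$ on $\T$ with $\mu_i^{(n)}-H_i(\varphi(n))\to0$, then the coalescent is periodic.
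\end{Lemma}

\begin{proof}
Put $\mu^z:=(H_i(z))_{i\ge2}$. Then $\cC=\{\mu^z:z\in\T\}$, so by Theorem \ref{Ttight} every $\mu\in\cS$ has the form $\int\mu^z\,\sigma(dz)$. Let $n\to\infty$ in \eqref{phase} along a sequence with $\varphi(n)\to z$, and use \eqref{entr}. We find that the image of $\omega_M^{\mu^z}$ under $\varphi$ tends to $\delta_z$ as $M\to\infty$. Hence the image of $\omega_M^\mu$ tends to $\sigma$, and $\mu$ determines $\sigma$.
\end{proof}

For the rest of this section we assume the hypotheses of Theorem \ref{Tlat}. Then there is dust, $\int\ell\,d\nu<\infty$ by Lemma \ref{Ldust}, and $(\kappa_m)$ is bounded by Proposition \ref{Pint}. The next lemma expresses that thinning the initial sample thins the blocks near the root in the same proportion.

\begin{Lemma}\label{Lthin}
For $0<\theta\le1$ the function $n\mapsto h(\theta n)$ is almost harmonic.
\end{Lemma}

\begin{proof}
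Write $Y_j=Y_j(x)$, let $V_j$ count the boxes which receive at least two of the first $j$ throws, and put $\beta_j:=\int E[V_j/Y_j]\,\nu(dx)$. Let $s(k):=\sum_{j=1}^k1/j$. Given the class sizes after $j$ throws, the last throw is alone in its class with probability $(Y_j-V_j)/j$. Hence $E[s(Y_j)-s(Y_{j-1})]=E[1-V_j/Y_j]/j$. If $B_k\le Y_k$ is the binomial number of throws left alone, we get
\[ \sum_{j\le k}\frac{E[V_j/Y_j]}j=s(k)-E[s(Y_k)]\le s(k)-E[s(B_k)]=\sum_{j\le k}\frac{(1-x_0)^j}j\le\ell(x). \]
Thus $\sum_j\beta_j/j<\infty$.

Next let $j\le k\le4j$. Given the class sizes after $k$ throws, pick a uniform representative of each class. The number $G$ of representatives among the first $j$ throws is hypergeometric, and Vandermonde's identity bounds the conditional mean of $1/(G+1)$ by $(k+1)/((j+1)(Y_k+1))\le4/Y_k$. Since $Y_j\ge(G+1)/2$ and $V_j\le V_k$, it follows that $\beta_j\le8\beta_k$. Consequently $\beta_j\le16\sum_{2m<k\le4m}\beta_k/k$ for $m<j\le2m$. Also $\sum_{m<j\le2m}\mu_j^{(n)}\le2m/\gamma_{m+1}\le C$. Summing over $m=M,2M,4M,\dots$, we obtain
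\begin{equation}\label{beta}
\sup_n\sum_{j>M}\mu_j^{(n)}\beta_j\le C\sum_{k>M}\frac{\beta_k}k\to0\quad\text{as }M\to\infty .
\end{equation}

Consider the proportion of non-singletons among the blocks of the coalescent on $\{1,\dots,n\}$. In an $x$-merger of $j$ blocks, the $Y_j-V_j$ blocks which do not merge form a uniform sample of the old ones. So, given the class sizes, the expected increase of this proportion is at most $V_j/Y_j$. Its mean at time $\tau_{n,M}$ is therefore bounded by the left side of \eqref{beta}.

Now let $M\to\infty$ with $n>M$ arbitrary, and put $n':=\lceil\theta n\rceil$. We know that $X_{n,M}\to\infty$ in probability, and that all but a vanishing proportion of these blocks are singletons. Given their number, the singletons form a uniform subset of $\{1,\dots,n\}$. Hence $N_{n'}(\tau_{n,M})/X_{n,M}\to\theta$ in probability. Lemma \ref{Lreg} gives
\[ h(\theta n)=E[h(N_{n'}(\tau_{n,M}))]+o(1)=E[h(\theta X_{n,M})]+o(1). \qedhere\]
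\end{proof}

\begin{proof}[Proof of Theorem \ref{Tlat}]
Say that $u:\N\to\mathbb C$ has {\em order} $r\in\Z$ if
\[ u(n')-\chi\big(r\log(n'/n)/d\big)\,u(n)\to0 \]
whenever $n\to\infty$ and $\log(n'/n)$ stays bounded. The orders of phases form a subgroup $q\Z$ of $\Z$, with $q\ge0$. By Lemma \ref{Lliou} with $m_k=k$, a phase of order $0$ converges. Define
\[ h_r(n):=\frac1d\int_0^dh(ne^{-y})\,\chi(ry/d)\,dy,\qquad r\in\Z . \]
This function is almost harmonic by Lemma \ref{Lthin}. It has order $r$, because the limits $H$ in Lemma \ref{Ldust} have period $d$. So $|h_r|$ is slowly oscillating and almost subharmonic, and it converges by Lemma \ref{Lliou}. If the limit is positive, then $h_r/|h_r|$, defined arbitrarily where $h_r=0$, is a phase of order $r$. Moreover, the functions $H$ have a common Lipschitz constant, so Fej\'er's theorem provides numbers $\eps_s\to0$ with
\begin{equation}\label{fejer}
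\limsup_{n\to\infty}\Big|h(n)-\sum_{|r|<s}\Big(1-\frac{|r|}s\Big)h_r(n)\Big|\le\eps_s .
\end{equation}

Suppose $q=0$. Then $h_r\to0$ for $r\ne0$, while $h_0=|h_0|$ converges. By \eqref{fejer}, $h$ converges for every $i$, and the conclusion of Theorem \ref{Tconv} holds.

Suppose $q\ge1$, and fix a phase $\varphi$ of order $q$. Having nonzero order, it accumulates at every point of $\T$. For $r\notin q\Z$ we have $h_r\to0$. For $r\in q\Z$ we have $h_r-c_r\varphi^{r/q}\to0$ for some $c_r\in\mathbb C$, because phases of order $0$ converge. So \eqref{fejer} gives trigonometric polynomials $p_s$ with $\limsup_n|h(n)-p_s(\varphi(n))|\le\eps_s$. Then $|p_s-p_{s'}|\le\eps_s+\eps_{s'}$ on $\T$. The uniform limit of the $p_s$ is a function $H_i$ as required in Lemma \ref{Lper}, and the coalescent is periodic.

For the last assertion we show that $\varphi(n):=\chi(\log n/d)$ is a phase, so that $q=1$. We have $B_j\le Y_j(x)\le B_j+b(x)$ and $\chi(\log x_0/d)=1$. Therefore
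\[ E|\varphi(Y_j(x))-\varphi(j)|\le C\,E\Big[1\wedge\Big|\frac{Y_j(x)}{jx_0}-1\Big|\Big]\le C\Big(1\wedge\sqrt{\frac{b(x)}{jx_0}}\Big). \]
Let $e_j$ be the $\nu$-integral of the right side. It is nonincreasing, and $\sum_je_j/j\le C\int(1+\ell+\log b)\,d\nu<\infty$. The expectation in \eqref{phase} is at most $\sum_{j>M}\mu_j^{(n)}e_j$. By Lemma \ref{Locc} with $w_j=e_j/\gamma_j$, this tends to $0$ uniformly in $n$.
\end{proof}

\section{Convergence for a log-lattice coalescent}\label{Sex}

We show that the first alternative in Theorem \ref{Tlat} does occur. Let $a=0$ and $\nu=\delta_x+\delta_{x'}$. Here $x=(1/2,0,\dots)$, and $x'$ has $M_l$ boxes of size $2^{-l-1}/M_l$ for each $l\ge1$. Then $x_0=x_0'=1/2$, so $\Xi$ is log-lattice and satisfies \eqref{logmom}.

We choose integers $M_1<n_1<M_2<n_2<\cdots$ successively. If $n_k$ is large enough, the boxes with $l\le k$ form a negligible part of the classes in the first $4^k$ mergers starting from $n_k$ blocks. If $M_{k+1}$ is then large enough, with high probability no box with $l>k$ receives two blocks in these mergers. By the law of large numbers, an $x$-merger then multiplies the number of blocks by about $1/2$, and an $x'$-merger by about $(1+2^{-k})/2$. We can thus arrange that the number $Z_k$ of blocks after $4^k$ mergers tends to infinity and satisfies, in probability,
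\[ \log Z_k=\log n_k-4^k\log2+G_k\log(1+2^{-k})+o(1), \]
where $G_k$ is binomial with parameters $4^k$ and $1/2$. Hence for suitable integers $m_k\to\infty$, the variable $\log(Z_k/m_k)$ converges to a normal variable $G$ of variance $1/4$.

Suppose there were a phase $\varphi$ of order $q\ge1$, with $d=\log2$. Then $|E[\varphi(Z_k)]|\to|E[\chi(qG/d)]|<1$. On the other hand, for every $M$ the strong Markov property gives
\[ |\varphi(n_k)-E[\varphi(Z_k)]|\le2\sup_{n>M}|\varphi(n)-E[\varphi(X_{n,M})]|+2P(Z_k\le M), \]
so that $|E[\varphi(Z_k)]|\to1$. This contradiction shows that $q=0$ in the preceding proof. Thus $L_n$ converges in distribution.

\section{Proof of Theorem \ref{TPD}}

After a linear change of time, $\nu$ is a probability measure. Let $Z_r$ be the number of blocks after $r$ points of the Poisson construction, with $Z_0=n$. We compare $\log Z_r$ with the iterates of a function $f$ on $[0,\infty)$. In case (i) let
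\[ f(y):=\log\Phi(e^y),\qquad \Phi(u):=ux_0+\sum_{s\ge1}\big(1-(1-x_s)^u\big). \]
Here $\Phi(j)=E[Y_j(x)]$, and $\Phi$ is strictly concave, increasing and unbounded, with $\Phi(0)=0$ and $\Phi(1)=1$. In case (ii) let $f(y):=\alpha y$ if $\alpha>0$, and $f(y):=\log(2+y)$ if $\alpha=0$.

In all cases $f$ is strictly increasing and unbounded, and $f(y)\le y-c$ for $y\ge2$. It is Lipschitz with a constant $\lambda$, where $\lambda=1$ in case (i) and $\lambda<1$ in case (ii). Put
\[ y_r:=f^r(\log n),\qquad D_r:=\log Z_r-y_r . \]

\begin{Lemma}\label{Lorb}
All $\kappa_m$ are finite. In case (i), $D_r\to0$ in probability along every sequence of pairs $(n,r)$ with $y_r\to\infty$. In case (ii), $\sup_{n,r}E|D_r|<\infty$, and $h$ is slowly oscillating.
\end{Lemma}

\begin{proof}
(i) While there are at most $m$ classes, each throw creates a new one with probability at least $1-x_1-\dots-x_m>0$. So $R_{jm}$ decays geometrically in $j$, and $\kappa_m<\infty$.

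Deleting a throw changes $Y_j(x)$ only if that throw is alone in its class. The Efron--Stein inequality therefore gives ${\rm Var}(Y_j(x))\le\Phi(j)$. Suppose that $y_r$ is large, $s<r$ and $|D_s|\le1$. Then $\Phi(Z_s)\ge e^{y_{s+1}-1}$, and by Chebyshev's inequality
\[ |D_{s+1}|\le|D_s|+Ce^{-y_{s+1}/4} \]
except with conditional probability at most $Ce^{-y_{s+1}/2}$. Since $y_{s+1}\le y_s-c$, both error terms have sums over $s<r$ of order at most $e^{-y_r/4}$. The claim follows by induction on $s$.

(ii) One merger reduces $j$ blocks to $K_j$, the number of blocks of an Ewens--Pitman partition of $\{1,\dots,j\}$. We use two facts from \cite[Chapter 3]{pit06}. The sequence $(K_j)$ is a Markov chain with $K_1=1$, which increases by one in step $j$ with probability $(\theta+\alpha K_j)/(\theta+j)$ and otherwise stays put. Also $K_j/j^\alpha$, or $K_j/\log j$ if $\alpha=0$, converges almost surely to a positive finite limit.

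Let $\alpha>0$ and $|p|<1+\theta/\alpha$. In step $j$ the mean of $\Gamma(K_j+\theta/\alpha+p)/\Gamma(K_j+\theta/\alpha)$ is multiplied by $1+\alpha p/(\theta+j)$. Hence $E[K_j^p]\le Cj^{\alpha p}$, for either sign of $p$. If $\alpha=0$, then $K_j$ is a sum of independent indicators with mean $\theta\log j+O(1)$. Hence $E[1/K_j]\le C/(2+\log j)$ and $E[2^{-K_j}]\le Cj^{-\theta/2}$. In both cases $P(K_j\le m)=O(j^{-c})$, so that $\kappa_m<\infty$. In both cases also $\sup_jE|\log K_j-f(\log j)|<\infty$. Thus $E|D_{r+1}|\le\lambda E|D_r|+C$, and $E|D_r|$ is bounded.

Finally put ${\rm osc}(u):=\limsup_{y\to\infty}|h(e^{y+u})-h(e^y)|$. We have $h(n)=E[h(K_n)]$ for $n>i$. If $\log(n'/n)\to u$, then $\log(K_{n'}/K_n)\to\alpha u$ almost surely. By Lemma \ref{Lreg} it follows that ${\rm osc}(u)\le{\rm osc}(\alpha u)\le\dots\le C\alpha^k|u|$ for all $k\ge1$. So ${\rm osc}(u)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TPD}]
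Choose a continuous, strictly increasing function $A$ on $[2,\infty)$ with $A(f^{-1}(y))=A(y)+1$ which is Lipschitz on $[2,f^{-1}(2)]$. For $f(y)=\alpha y$ take $A(y)=\log y/\log(1/\alpha)$. On $[f^{-k}(2),\infty)$ the Lipschitz constant of $A$ is at most $C\lambda^k$. Put $\varphi(n):=\chi(A(\log n))$ for $n\ge8$, and $\varphi(n):=1$ otherwise. This sequence accumulates at every point of $\T$. By Lemmas \ref{Lreg} and \ref{Lorb}, in both cases
\begin{equation}\label{orb}
h(Z_r)-h(e^{y_r})\to0\quad\text{and}\quad\varphi(Z_r)-\varphi(n)\to0\qquad\text{in probability, whenever }y_r\to\infty .
\end{equation}

The first statement and Lemma \ref{Lreg} give $h(e^y)-h(e^{f^r(y)})\to0$ as $f^r(y)\to\infty$, uniformly in $r$. Hence $h(\exp f^{-k}(y))$ converges uniformly in $y\ge2$ as $k\to\infty$. The limit is continuous and invariant under $f^{-1}$, so it has the form $H_i(\chi(A(y)))$ with $H_i$ continuous. Moreover $h(n)-H_i(\varphi(n))\to0$.

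By Lemma \ref{Lper} it remains to check \eqref{phase}. Fix $B>0$, and let $M\to\infty$ with $n>M$ arbitrary. Let $r_1$ and $r_2$ be the first indices with $y_r\le\log M+B$ and $y_r\le\log M-B$ respectively. Then $r_2-r_1\le1+2B/c$ and $y_{r_2}\to\infty$. By Lemma \ref{Lorb}, outside an event of probability $C/B+o(1)$ we have $Z_{r_2}\le M$ and, if $r_1\ge1$, also $Z_{r_1-1}>M$. In that case $X_{n,M}$ is one of $Z_{r_1},\dots,Z_{r_2}$. Applying \eqref{orb} to each of them and letting $B\to\infty$ gives \eqref{phase}.
\end{proof}

\section{Proof of Theorem \ref{Tuniv}}

By a theorem of Lazar and Lindenstrauss \cite{ll}, every metrizable Choquet simplex is affinely homeomorphic to an inverse limit
\[ S=\big\{(s_k)_{k\ge1}:\ s_k\text{ a probability vector on }\{1,\dots,d_k\},\ s_{k-1}=s_kA_k\text{ for }k\ge2\big\}, \]
where the $A_k$ are stochastic $d_k\times d_{k-1}$ matrices. (In finite dimension take identity matrices.) Approximating such matrices is a standard way to realize simplices in dynamics, see \cite{crl}. We shall build sets $E_k$ of $d_k$ integers such that the block-counting process passes from $E_k$ to $E_{k-1}$ nearly according to $A_k$.

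There are two obstacles. The process is stochastically monotone, so arbitrary matrices cannot be produced by a single merger. We produce them by repeating one long jump, which preserves $\log N_n$ modulo its length. Also, a merger designed for one scale acts on all larger scales, and we must show that this creates no further invariant measures.

We write $\|\cdot\|$ for the $\ell^1$-norm, which stochastic matrices contract. Call a stochastic matrix {\em elementary} if its entries are $0$ or $1$, or if its columns fall into consecutive groups such that row $i$ is supported by the $i$th group.

\begin{Lemma}\label{Lmat}
The matrices $A_k$ can be chosen elementary and with the following property. For every $s\in S$ there is a sequence of pairs $(k,i_k)$, with $k\to\infty$, along which row $i_k$ of $A_kA_{k-1}\cdots A_{l+1}$ tends to $s_l$ for every $l$.
\end{Lemma}

\begin{proof}
Append to $A_k$ finitely many rows which are $1/k$-dense among the probability vectors on $\{1,\dots,d_{k-1}\}$. For each new row give $A_{k+1}$ a new column consisting of zeros. Points of the inverse limit vanish on the new indices, so the limit is unchanged, and the stated property holds. Now factor each matrix as $A=A'A''$, where
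\[ A'(i,(i',j)):=A(i,j)\1_{\{i'=i\}},\qquad A''((i,j),j'):=\1_{\{j'=j\}}, \]
with pairs in lexicographic order. Both factors are elementary. Inserting the intermediate levels affects neither the limit nor the property.
\end{proof}

One stage of the construction will be described by the following particle. It starts at $z>0$ and moves downwards with speed $1/r$. At each point of a rate one Poisson process it jumps by $-1$ if it is above $1$, and otherwise it stops. It also stops on reaching $0$. Let $\zeta\in[0,1]$ be its final position. The law of $\zeta$ has no atoms in $(0,1]$.

\begin{Lemma}\label{Lpart}
Let $A$ be an elementary $d\times d'$ matrix and $\eps>0$. There are $r\ge3$, $3<z_1<\dots<z_d$ and $0=u_0<\dots<u_{d'}=1$ such that
\[ \sum_j\big|P_{z_i}(u_{j-1}<\zeta<u_j)-A(i,j)\big|\le\eps\quad\text{for all }i. \]
Moreover $P_z(\zeta>0)\ge1/2$ for all $z\ge1$.
\end{Lemma}

\begin{proof}
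Let $\Gamma_k$ be the $k$th Poisson point. If $z=k+u$ with $k$ an integer and $0<u\le1$, then $\zeta=u-\Gamma_{k+1}/r$ whenever this number is positive.

If $A(i,\pi(i))=1$ for a map $\pi$, take $u_j=j/d'$, $z_i=2+i+\pi(i)/d'$ and $r$ large. For the other kind of matrix take $z_i=3+i/d$. For each $i$, cut $(0,\infty)$ into intervals whose probabilities under the law of $\Gamma_4$ approximate, in reverse order, the entries of row $i$ in the $i$th group. For large $r$ the map $t\mapsto i/d-t/r$ sends the cut points into $((i-1)/d,i/d)$. Their images and the multiples of $1/d$ serve as the $u_j$.

From $z\ge1$ the particle visits $[1,2]$, so for the last claim let $1\le z\le2$. Then $\zeta=0$ requires that there is no Poisson point up to time $rz$, or exactly one up to time $r(z-1)$. This has probability at most $e^{-3}+e^{-1}<1/2$.
\end{proof}

We use mergers with widely separated groups of equal boxes, which are a known source of irregular behaviour in occupancy problems \cite{ghp}. Given the $u_j$, integers $0=n_0<n_1<\dots<n_{d'}$ and $Q>0$, define $x(Q)\in\Delta$ as follows. For $1\le j\le d'$ it has $n_j-n_{j-1}$ boxes of size $e^{-u_{j-1}Q}/D$, and $x_0(Q)=e^{-Q}/D$. The normalizing constant satisfies $n_1\le D\le n_{d'}+1$. In particular
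\begin{equation}\label{box}
x_1(Q)\le1/n_1,\qquad \ell(x(Q))=Q+O(1).
\end{equation}
Let $Q\to\infty$ and $Q^{-1}\log n\to z$. If $u_{j-1}<z<u_j$, then with high probability $n$ throws occupy all boxes of the first $j$ groups, and no throw goes elsewhere. If $z>1$, the throws left alone make up almost all classes. Thus, with probability tending to one,
\begin{equation}\label{stair}
Y_n(x(Q))=n_j\ \text{ if }u_{j-1}<z<u_j,\qquad Q^{-1}\log Y_n(x(Q))=z-1+o(1)\ \text{ if }z>1 .
\end{equation}

\begin{Lemma}\label{Lstage}
Let $\nu^\circ\ne0$ be a finite measure on finitely many points $x\ne0$, each with $x_0>0$ and $b(x)<\infty$, and put $v:=\int\ell\,d\nu^\circ$. Consider the coalescent with $a=0$ and
\[ \nu=\nu^\circ+\frac{rv}Q\,\delta_{x(Q)}+\nu', \]
where $\nu'$ is any measure of total mass at most $Q^{-2}$. If $Q\to\infty$ and $Q^{-1}\log n\to z>0$, then uniformly in $\nu'$
\[ \liminf P(X_{n,n_{d'}}=n_j)\ge P_z(u_{j-1}<\zeta<u_j),\qquad1\le j\le d'. \]
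\end{Lemma}

\begin{proof}
Measure time in units of $Q/(rv)$. The times of the $x(Q)$-mergers then form a rate one Poisson process, which we also use to drive the particle. Condition on a realization with $u_{j-1}<\zeta<u_j$. Until it stops, the particle stays above $\zeta$ and makes finitely many jumps, each from a position above $1$.

In this time interval, with probability tending to one, no $\nu'$-merger occurs and there are $O(Q)$ mergers due to $\nu^\circ$. By the law of large numbers, the sum of their values $\ell(x)$ up to time $t$ is $Qt/r+o(Q)$, uniformly in $t$. While $N_n\ge e^{\zeta Q/2}$, Chebyshev's inequality shows that each of them lowers $\log N_n$ by $\ell(x)+O(e^{-\zeta Q/8})$, except with probability $O(e^{-\zeta Q/4})$. By the second part of \eqref{stair} and induction over the jumps, $Q^{-1}\log N_n$ converges uniformly in probability to the path of the particle before it stops. By the first part of \eqref{stair}, the merger at which the particle stops takes $N_n$ directly to $n_j$ with probability tending to one. Fatou's Lemma removes the conditioning.
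\end{proof}

\begin{proof}[Proof of Theorem \ref{Tuniv}]
Take the $A_k$ from Lemma \ref{Lmat}. For $k\ge2$ apply Lemma \ref{Lpart} to $A_k$ with $\eps=2^{-k-2}$, obtaining $r_k$, $z_{k,i}$ and $u_{k,j}$. Put $V_k:=\prod_{l=2}^k(1+2r_l)$. All these numbers are fixed before the scales $Q_k$ are chosen.

\medskip\noindent{\em The construction.}
We define $\nu=\sum_{k\ge1}c_k\delta_{x^k}$, numbers $Q_k$ and sets $E_k=\{n_{k,1},\dots,n_{k,d_k}\}$ recursively. We write
\[ m_k:=\lceil e^{Q_k}\rceil,\qquad W_k:=(m_k,m_k^3]\cap\N,\qquad M_k:=\max E_k, \]
and regard vectors indexed by $\{1,\dots,d_k\}$ as measures on $E_k$. To begin, let $x^1=(1/2,0,\dots)$ and $c_1=Q_1=1$, and choose integers $m_1^3<n_{1,1}<\dots<n_{1,d_1}$. The first atom already ensures that $\gamma_2\ge1/4$ and $\rho_j\ge1/4$ for $j\ge2$.

For $k\ge2$ let $x^k:=x(Q_k)$ be built from the $u_{k,j}$ and the elements of $E_{k-1}$, and put
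\[ v_k:=\sum_{l<k}c_l\,\ell(x^l),\qquad c_k:=\frac{r_kv_k}{Q_k},\qquad n_{k,i}:=\lceil e^{z_{k,i}Q_k}\rceil . \]
We choose $Q_k$ so large that
\begin{enumerate}
\item[(a)] $M_{k-1}<m_k$ and $m_k^3<n_{k,1}<\dots<n_{k,d_k}$;
\item[(b)] $\ell(x^k)\le2Q_k$, $\ c_k\le2^{-k}Q_{k-1}^{-2}$, $\ c_kg(\ell(x^k))\le2^{-k}$, and $b_m\ge kV_{k+1}$ for all $m>m_k$;
\end{enumerate}
and so large that, however the later stages are chosen subject to (a) and (b),
\begin{enumerate}
\item[(c)] $\|P(X_{n_{k,i},M_{k-1}}\in\cdot\,)-A_k(i,\cdot)\|\le2^{-k}$ for all $i$;
\item[(d)] $P(X_{n,M_{k-1}}\in E_{k-1})\ge1/3$ for all $n\in W_k$;
\item[(e)] $P(N_n\text{ visits }W_k)\ge1-2^{-k}$ for all $n>m_k$.
\end{enumerate}

Let us check that this is possible. Conditions (a) and (b) hold for large $Q_k$ by \eqref{box} and the assumptions on $g$ and $(b_m)$. For the later stages they give $\sum_{l>k}c_l\le Q_k^{-2}$, so Lemma \ref{Lstage} applies. With Lemma \ref{Lpart} it yields (c). Since $Q_k^{-1}\log n$ has its limit points in $[1,3]$ for $n\in W_k$, it also yields (d).

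For (e) write $m=m_k$. The probability of missing $W_k$ is $\sum_{j>m^3}\mu_j^{(n)}R_{jm}\le4\sum_{j>m^3}R_{jm}$. Let $j>m^3$. If $l\le k$, then $x_0^l\ge c/m$ with $c$ independent of $Q_k$. The number of throws left alone then has mean at least $cj^{2/3}$, which exceeds $2m$ for large $m$. Chernoff's bound gives
\[ P(Y_j(x^l)\le m)\le\exp(-cj^{2/3}/8). \]
If $l>k$, then $x_1^l\le m^{-3}$ by \eqref{box} and (a). For $Y_j(x^l)\le m$, at least $j-m$ throws must hit one of at most $m$ occupied boxes. Hence
\[ P(Y_j(x^l)\le m)\le2^jm^{-2(j-m)}\le(2/m)^j . \]
Since $\nu(\Delta)\le2$, condition (e) holds for large $Q_k$.

\medskip\noindent{\em The growth conditions.}
By (b), $\int g(\ell)\,d\nu<\infty$ and $v_{k+1}\le(1+2r_k)v_k$, so $v_{k+1}\le V_k$. Let $m\le m_k$. By \eqref{big}, the atoms $x^l$ with $l\le k$ contribute at most $Cv_{k+1}$ to \eqref{kap}, with an absolute constant $C$. For $l>k$ we have $mx_1^l\le1/2$, so \eqref{small} gives $\kappa_m(x^l)\le m/\gamma_{m+1}\le8$. Thus $\kappa_m\le CV_k$ for $m\le m_k$. For $m_k<m\le m_{k+1}$ and $k\ge2$ we conclude from (b) that $\kappa_m\le Cb_m/k$. In particular Theorem \ref{Ttight} applies.

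\medskip\noindent{\em From any high starting point the process finds the sets $E_k$.}
Let
\[ \eta_k:=\limsup_{n\to\infty}P(X_{n,M_k}\notin E_k). \]
The event $X_{n,M_{k-1}}\notin E_{k-1}$ can arise in three ways. First, it may follow $X_{n,M_k}\in E_k$, and by (c) this has probability at most $2^{-k}$. Second, the process may miss $W_k$, and by (e) this has probability at most $2^{-k}$. Third, we may have $X_{n,M_k}\notin E_k$ while the process visits $W_k$. By (a) that visit does not precede $\tau_{n,M_k}$, so we may use (d) and the strong Markov property. Altogether $\eta_{k-1}\le2^{1-k}+\frac23\eta_k$. Iterating, we get
\begin{equation}\label{eta}
\eta_k\le2^{1-k}.
\end{equation}

\medskip\noindent{\em Identification of the simplex.}
For $\mu\in\cS$ write $\omega_k:=\omega_{M_k}^\mu$, and let $p_k$ be the restriction of $\omega_k$ to $E_k$. We claim that
\[ \|\omega_k-p_k\|\le2^{1-k},\qquad \omega_{k-1}=\sum_n\omega_k(n)\,P(X_{n,M_{k-1}}\in\cdot\,). \]
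For $\mu\in\cC$ this follows from \eqref{entr}, \eqref{eta} and the strong Markov property. It extends to the closed convex hull $\cS$, because $\omega_k$ is affine and continuous in $\mu$. With (c) we obtain $\|p_{k-1}-p_kA_k\|\le3\cdot2^{-k}$. Therefore the limits
\[ s_l(\mu):=\lim_{k\to\infty}p_kA_k\cdots A_{l+1} \]
exist uniformly on $\cS$. They define a continuous affine map $\mu\mapsto s(\mu)$ from $\cS$ to $S$, and
\begin{equation}\label{close}
\|s_l(\mu)-\omega_l\|\le5\cdot2^{-l}.
\end{equation}
This map is injective. Indeed, if $s(\mu)=s(\mu')$, then \eqref{rep} and \eqref{close} give $|\mu_i-\mu_i'|\le40\cdot2^{-l}$ for all large $l$.

Finally let $s\in S$, take the pairs $(k,i_k)$ from Lemma \ref{Lmat}, and let $\mu\in\cC$ be a limit point of $\mu^{(n)}$ along $n=n_{k,i_k}$. By repeated use of (c), the law of $X_{n,M_l}$ is within $2^{-l}$ of row $i_k$ of $A_k\cdots A_{l+1}$. So \eqref{entr} gives $\|\omega_l-s_l\|\le2^{-l}$, and \eqref{close} gives $\|s_l(\mu)-s_l\|\le6\cdot2^{-l}$. The left side of the last inequality is nondecreasing in $l$, so $s(\mu)=s$.

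Thus an injective map on $\cS$ sends the subset $\cC$ onto $S$. It follows that $\cC=\cS$, and by compactness the map is an affine homeomorphism. The limit laws of $L_n$ are the image of $\cC$ under the injective, continuous and affine map $\mu\mapsto(\mu_i\rho_{i1})_{i\ge2}$. This proves the theorem.
\end{proof}

\end{document}
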